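\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ai}{Ai}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\bigo}{\mathcal O}
\newcommand{\KN}{\mathcal K_N}
\newcommand{\hK}{\hat{\mathcal K}_N}
\newcommand{\KA}{\mathcal K_{\Ai}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the Tracy--Widom law for the condition number of the critically-scaled Laguerre Unitary Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deift, Menon and Trogdon proved that the extreme eigenvalues and the condition number of an $N\times N$ complex Wishart matrix with $N+\lfloor\sqrt{4cN}\rfloor$ degrees of freedom have Tracy--Widom fluctuations. We give a short, elementary proof. The correlation kernel is expressed through one Laguerre function, whose differential equation tends to Airy's equation at either end of the spectrum. This determines the limit up to a constant factor, and the reproducing property of the kernel, used at a single zero, determines the factor. No asymptotic expansion is needed, not even Stirling's formula. The argument treats both edges at once, and it allows $\lfloor\sqrt{4cN}\rfloor$ to be replaced by any sequence that tends to infinity and is $o(N)$.
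\end{abstract}

\section{Introduction}

Let $X$ have $N$ rows and $n=N+\alpha$ columns of independent standard complex Gaussian entries, where $\alpha\ge 0$. The law of $A=XX^*$ is the \emph{Laguerre Unitary Ensemble} (LUE). Led by experiments on the conjugate gradient algorithm, Deift, Menon and Trogdon \cite{DMT} found the limit law of the condition number of $A$ under the critical scaling
\begin{align}\label{scaling}
\alpha=\lfloor\sqrt{4cN}\rfloor,\qquad c>0\ \text{fixed}.
\end{align}
The purpose of this paper is to prove their results by a much simpler method.

\paragraph{Main results.} The Airy kernel and the Tracy--Widom distribution function \cite{TW}, which is continuous, are
\begin{align*}
\KA(s,t)=\frac{\Ai(s)\Ai'(t)-\Ai'(s)\Ai(t)}{s-t},\qquad F_2(t)=\det\bigl(I-\KA|_{L^2((t,\infty))}\bigr).
\end{align*}
Write $\lambda_{\min}$ and $\lambda_{\max}$ for the extreme eigenvalues of $A$, and put $\kappa=\lambda_{\max}/\lambda_{\min}$ and $\nu=4N+2\alpha+2$. The next three statements are Theorems~1.1--1.3 of \cite{DMT}. The third is the main theorem of that paper.

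\begin{theorem}[Smallest eigenvalue]\label{t:small}
Under \eqref{scaling}, for every real $t$,
\begin{align*}
\lim_{N\to\infty}\mathbb P\left(\frac{c-\lambda_{\min}}{c\,(2/\alpha)^{2/3}}\le t\right)=F_2(t).
\end{align*}
\end{theorem}

\begin{theorem}[Largest eigenvalue]\label{t:large}
Under \eqref{scaling}, for every real $t$,
\begin{align*}
\lim_{N\to\infty}\mathbb P\left(\frac{\lambda_{\max}-\nu}{2^{2/3}\nu^{1/3}}\le t\right)=F_2(t).
\end{align*}
\end{theorem}

\begin{theorem}[Condition number]\label{t:cond}
Under \eqref{scaling}, for every real $t$,
\begin{align*}
\lim_{N\to\infty}\mathbb P\left(\frac{\kappa-\nu/c}{(\nu/c)(2/\alpha)^{2/3}}\le t\right)
=\lim_{N\to\infty}\mathbb P\left(\frac{\kappa-4N/c}{4c^{-4/3}N^{2/3}}\le t\right)=F_2(t).
\end{align*}
\end{theorem}

The special form of \eqref{scaling} enters only when we simplify constants at the end. For any $\alpha$ set
\begin{align}\label{constants}
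\mu_\pm=\left(\sqrt{n+\tfrac12}\pm\sqrt{N+\tfrac12}\right)^2,\qquad \ell=\mu_+-\mu_-,\qquad \epsilon_\pm=\left(\frac{4}{\mu_\pm\ell}\right)^{1/3},
\end{align}
where $\epsilon_-$ is used only when $\alpha>0$. We write $\Rightarrow$ for convergence in distribution as $N\to\infty$.

\begin{theorem}[General $\alpha$]\label{t:general}
Let $\alpha=\alpha(N)$ be any sequence of non-negative integers.
\begin{enumerate}
\item[(a)] $\xi_+:=\epsilon_+^{-1}\log(\lambda_{\max}/\mu_+)\Rightarrow F_2$.
\item[(b)] If $\alpha\to\infty$, then $\xi_-:=-\epsilon_-^{-1}\log(\lambda_{\min}/\mu_-)\Rightarrow F_2$.
\item[(c)] If $\alpha\to\infty$ and $\alpha/N\to0$, then $\epsilon_-^{-1}\log(\kappa\mu_-/\mu_+)\Rightarrow F_2$.
\end{enumerate}
\end{theorem}

\paragraph{History of the problem.} For square $X$ the limit law of $\kappa$ is due to Edelman \cite{Edelman}. The Tracy--Widom limit of $\lambda_{\max}$ goes back to Johansson \cite{Johansson} and Johnstone \cite{Johnstone}. For $\lambda_{\min}$ with $\alpha$ proportional to $N$, see \cite{BFP,Ma}. Borodin and Forrester \cite{BF} treated the iterated limit in which first $N\to\infty$ and then $\alpha\to\infty$.

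We know of two proofs that cover $\lambda_{\min}$ under \eqref{scaling}. The one in \cite{DMT} is a Riemann--Hilbert analysis. It uses an Airy parametrix, a Bessel parametrix of growing order, an auxiliary problem that corrects the matching near the origin, and uniform expansions of Bessel functions. The other is due to Li, Valk\'o and Xu \cite{LVX}, who settle the lower edge of the Laguerre $\beta$-ensemble for all $\beta>0$ and $1\ll\alpha\ll N$. For $\alpha$ as in \eqref{scaling} they prove, by diffusion limits and martingale estimates, that the inverse of a rescaled tridiagonal model converges to the inverse of the stochastic Airy operator. Theorem~\ref{t:general} can be deduced from \cite{LVX} together with \cite{RRV}, so the contribution here is the proof.

Two earlier approaches start, as ours does, from Laguerre's differential equation. The first is the Liouville--Green method \cite{Johnstone,ElKaroui,Ma,Bornemann24,Cai}. It relies on Olver's error bounds at a turning point, and it finds the constant in front of the Airy function by asymptotic matching at $0$ or $\infty$. The centers $\mu_\pm$ are familiar from that literature, and the logarithmic scale appears in \cite{Ma}. The second approach is that of Bornemann \cite{Bornemann16}, following Borodin and Olshanski \cite{BO}. It needs only the convergence of the coefficients of the equation and gives strong convergence of the rescaled projections. As \cite{Bornemann16} points out, this stops short of the convergence of gap probabilities.

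\begin{remark}
Part (c) of Theorem~\ref{t:general} includes the scalings $\alpha=\lfloor(4cN)^\gamma\rfloor$, $0<\gamma<1$, for which such a result was predicted in \cite[Remark~1.1]{DMT}. Our proof uses compactness and, unlike the Liouville--Green method, gives no rate of convergence.
\end{remark}

\paragraph{The method.} After rescaling at either edge, the $N$th Laguerre function becomes a solution $f$ of $f''=Qf$, where $Q(s)\to s$. We combine this with two exact identities,
\begin{align*}
\int_T^\infty\bigl(f'^2+Qf^2\bigr)\,\D s=-f(T)f'(T),\qquad\qquad
\int_\R\frac{f(s)^2}{S(s-z)^2}\,\D s=1\quad\text{if } f(z)=0,
\end{align*}
in which $S$ is explicit and $S(u)\to u$. The first identity selects the decaying solution of Airy's equation, and it also bounds the expected number of eigenvalues beyond $T$. The second fixes the amplitude of $f$, because $\Ai$ satisfies the same identity with $S(u)=u$.

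The ingredients are classical. The second identity expresses the equality of two formulas for the weights of Gauss quadrature \cite[Section~3.4]{Szego}. We pass to the limit in it by Sonine's monotonicity argument \cite[Section~7.31]{Szego}. The truncation of the Fredholm determinant is standard; see \cite[Section~3.7]{AGZ}. Reproducing properties have been used before to identify scaling limits of kernels, notably by Levin and Lubinsky \cite{LL}, who reduce soft-edge universality to asymptotics along the diagonal. What we have not found in the literature is the use of the quadrature identity in place of asymptotic matching.

Section~\ref{sec:kernel} collects the formulas for the kernel and rescales them. Section~\ref{sec:asymptotics} shows that $f\to\Ai$. Section~\ref{sec:extreme} deduces the four theorems.

\section{The Laguerre function and the correlation kernel}\label{sec:kernel}

\subsection{The kernel in terms of one function}

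Let $L_j^{(\alpha)}$ be the Laguerre polynomials, and put
\begin{align*}
\psi_j(x)=\left(\frac{j!}{(j+\alpha)!}\right)^{1/2}x^{\alpha/2}\E^{-x/2}L_j^{(\alpha)}(x),\qquad \KN(x,y)=\sum_{j=0}^{N-1}\psi_j(x)\psi_j(y).
\end{align*}
The $\psi_j$ are orthonormal in $L^2((0,\infty))$, so
\begin{align}\label{reproduce}
\int\KN(x,y)^2\,\D x=\KN(y,y).
\end{align}
The eigenvalues of $A$ form a determinantal point process with kernel $\KN$ \cite[Chapters~3, 5 and~9]{Forrester}. In particular, the expected number of points in an interval $J$ is $\int_J\KN(x,x)\,\D x$, and
\begin{align}\label{gap}
\mathbb P(\text{no point in }J)=\det\bigl(I-\KN|_{L^2(J)}\bigr)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{J^k}\det[\KN(x_i,x_j)]_{i,j=1}^k\,\D^kx.
\end{align}

We use three formulas from \cite[Section~5.1]{Szego}. With $L=L_N^{(\alpha)}$, they are
\begin{gather*}
xL''+(\alpha+1-x)L'+NL=0,\qquad xL'=NL-nL_{N-1}^{(\alpha)},\\
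\KN(x,y)=\sqrt{Nn}\;\frac{\psi_{N-1}(x)\psi_N(y)-\psi_N(x)\psi_{N-1}(y)}{x-y}.
\end{gather*}
Write $\psi=\psi_N$ and $D=x\,\D/\D x$. Since $\mu_++\mu_-=\nu$ and $\mu_+\mu_-=\alpha^2$, the first formula becomes
\begin{align}\label{ode}
D^2\psi=\tfrac14(x^2-\nu x+\alpha^2)\psi=\tfrac14(x-\mu_-)(x-\mu_+)\psi.
\end{align}
The second becomes $\sqrt{Nn}\,\psi_{N-1}=\bigl(N+\frac{\alpha-x}{2}\bigr)\psi-D\psi$. Inserting this in the third gives
\begin{align}\label{onefunction}
\KN(x,y)=\frac{\psi(x)\,D\psi(y)-D\psi(x)\,\psi(y)}{x-y}-\frac12\psi(x)\psi(y).
\end{align}

\subsection{Rescaling at an edge}

Fix a sign: $+$ for the upper edge, or $-$ for the lower edge. In the second case assume that $\alpha\to\infty$ and that $N$ is large enough for $\alpha\ge1$. Put
\begin{align*}
\mu=\mu_\pm,\qquad\epsilon=\epsilon_\pm,\qquad\eta=\tfrac12\mu\epsilon^2.
\end{align*}
From \eqref{constants} we have $\eta^2=\mu\epsilon/\ell$, $\mu_+\ge\ell\ge4N$ and $\ell^2=(4N+2)(4n+2)\ge4N\mu_+$. Hence
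\begin{align}\label{small}
\eta^3=\frac{2\mu}{\ell^2}\le\frac1{2N},\qquad\epsilon_+^3\le\frac1{4N^2},\qquad\epsilon_-^3-\epsilon_+^3=\frac{4}{\mu_+\mu_-}=\frac4{\alpha^2}.
\end{align}
Thus $\epsilon\to0$ and $\eta\to0$ at either edge. Define
\begin{align*}
x(s)=\mu\E^{\pm\epsilon s},\qquad f(s)=\epsilon^{-1/2}\psi(x(s)),\qquad\hK(s,t)=\epsilon\sqrt{x(s)x(t)}\;\KN(x(s),x(t)).
\end{align*}
Equations \eqref{ode} and \eqref{onefunction} are unchanged when $\psi$ is replaced by $-\psi$, so we may assume $f(0)\ge0$. Since $|x'(s)|=\epsilon x(s)$, the eigenvalues, read in the variable $s$, form a determinantal process on $\R$ with kernel $\hK$. Its largest point is $\xi_\pm$. Formulas \eqref{reproduce} and \eqref{gap} hold for $\hK$ as well.

Let
\begin{align*}
r(s)=\frac{\E^{\pm\epsilon s}-1}{\pm\epsilon},\qquad S(u)=\frac2\epsilon\sinh\frac{\epsilon u}2.
\end{align*}
Then
\begin{align*}
x(s)-\mu=\pm\mu\epsilon\, r(s),\qquad x(s)-\mu_\mp=\pm\ell\bigl(1+\eta^2r(s)\bigr),\qquad\frac{x(s)-x(t)}{\sqrt{x(s)x(t)}}=\pm\epsilon S(s-t),
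\end{align*}
and $\D/\D s=\pm\epsilon D$. So \eqref{ode} and \eqref{onefunction} turn into
\begin{gather}
f''=Qf,\qquad Q=r+\eta^2r^2,\label{f-ode}\\
\hK(s,t)=\frac{f(s)f'(t)-f'(s)f(t)}{S(s-t)}-\eta\,\E^{\pm\epsilon(s+t)/2}f(s)f(t).\label{f-kernel}
\end{gather}
The function $r$ is increasing and $r(0)=0$, so $Q\ge0$ on $[0,\infty)$. Also $|S(u)|\ge|u|$. As $N\to\infty$,
\begin{align}\label{coefficients}
r(s)\to s,\qquad Q(s)\to s,\qquad S(u)/u\to1,
\end{align}
uniformly on bounded sets.

\section{The asymptotics of the Laguerre function at the edges}\label{sec:asymptotics}

\subsection{Two identities}

We need the following standard facts about the Airy function \cite[Chapter~9]{DLMF}. The solutions of $g''=sg$ that are bounded on $[0,\infty)$ are the multiples of $\Ai$. Both $\Ai$ and $\Ai'$ decay faster than exponentially at $+\infty$, $\Ai(0)>0$, and $\Ai$ has a simple zero $\zeta<0$, which we fix. The Fourier transform of $\Ai$ is $\E^{\I k^3/3}$. Finally, by \cite{TW},
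\begin{align}\label{airy-int}
\KA(s,t)=\int_0^\infty\Ai(s+u)\Ai(t+u)\,\D u.
\end{align}

\begin{lemma}\label{l:tail}
For $T\ge0$,
\begin{align*}
0\le\int_T^\infty\hK(s,s)\,\D s\le\int_T^\infty\bigl(f'^2+Qf^2\bigr)\,\D s=-f(T)f'(T).
\end{align*}
In particular, $f^2$ is non-increasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
Letting $t\to s$ in \eqref{f-kernel} gives $0\le\hK(s,s)\le f'^2-Qf^2$, and $Q\ge0$ on $[T,\infty)$. This proves the inequalities. By \eqref{f-ode}, $(ff')'=f'^2+Qf^2$. Moreover $ff'=\pm\psi\,D\psi$ is $x^\alpha\E^{-x}$ times a polynomial in $x=x(s)$, so at either edge it tends to $0$ as $s\to+\infty$. This proves the equality.
\end{proof}

\begin{lemma}\label{l:zero}
If $f(z)=0$, then
\begin{align*}
\int_\R\frac{f(s)^2}{S(s-z)^2}\,\D s=1=\int_\R\frac{\Ai(s)^2}{(s-\zeta)^2}\,\D s.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{f-kernel}, $\hK(s,z)=f(s)f'(z)/S(s-z)$ and $\hK(z,z)=f'(z)^2$. Here $f'(z)\ne0$, since $f$ is a non-zero solution of \eqref{f-ode}. The first equality is therefore $\int\hK(s,z)^2\,\D s=\hK(z,z)$, divided by $f'(z)^2$.

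The Fourier transform of $\Ai$ has modulus one, so convolution with $\Ai$ preserves the $L^2$ norm. Applied to \eqref{airy-int}, this gives
\begin{align*}
\int_\R\KA(s,\zeta)^2\,\D s=\int_0^\infty\Ai(\zeta+u)^2\,\D u=\KA(\zeta,\zeta).
\end{align*}
Dividing by $\Ai'(\zeta)^2$ gives the second equality in the same way.
\end{proof}

\subsection{Convergence to the Airy function}

\begin{theorem}\label{t:airy}
As $N\to\infty$, $(f,f',f'')\to(\Ai,\Ai',\Ai'')$ uniformly on bounded sets.
\end{theorem}

\begin{proof}
It is enough to show that every subsequence has a further subsequence along which this holds.

\emph{Step 1: the limit up to a constant.} Write $f=\rho h$, where $\rho=\rho_N>0$ is chosen so that $h(0)^2+h'(0)^2=1$. Pass to a subsequence along which $(h(0),h'(0))$ converges. Solutions of a linear differential equation depend continuously on the coefficients and the initial data. So by \eqref{f-ode} and \eqref{coefficients}, $(h,h',h'')\to(g,g',g'')$ uniformly on bounded sets, where $g''=sg$, $g\not\equiv0$ and $g(0)\ge0$. Lemma~\ref{l:tail} gives $|h|\le1$ on $[0,\infty)$, and hence $|g|\le1$ there. Therefore $g=\theta\Ai$ with $\theta>0$. It remains to prove that $\rho\theta\to1$.

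\emph{Step 2: a bound as far as the middle of the spectrum.} Define $m=m_N$ by $x(m)=(\mu_++\mu_-)/2$, that is, $r(m)=-1/(2\eta^2)$. Since $\eta\to0$, $r$ is increasing and $r(s)\to s$, we have $m\to-\infty$. On $[m,-1]$ we have $Q=r(1+\eta^2r)<0$ and $Q'=r'(1+2\eta^2r)\ge0$. On this interval Sonine's function $H=h^2-h'^2/Q$ therefore satisfies
\begin{align*}
h^2\le H,\qquad H'=Q'h'^2/Q^2\ge0.
\end{align*}
So $h^2\le H(-1)$ on $[m,-1]$, and $H(-1)\to g(-1)^2+g'(-1)^2$. Together with Step~1, this shows that $h$ is bounded on $[m,\infty)$, uniformly in large $N$.

\emph{Step 3: the constant.} Since $g$ changes sign at $\zeta$, for large $N$ the function $h$ has a zero $z=z_N$ with $z\to\zeta$. By Lemma~\ref{l:zero},
\begin{align}\label{split}
1=\int_{-\infty}^m\frac{f(s)^2}{S(s-z)^2}\,\D s+\rho^2\int_{m-z}^\infty\frac{h(z+u)^2}{S(u)^2}\,\D u.
\end{align}
In the first integral we return to the variable $x$. Note that $|x(s)-\mu|=\ell\eta^2|r(s)|$. This is at least $\ell/2$ for $s\le m$, and it is $o(\ell)$ for $s=z$. So for large $N$ we have $|x(s)-x(z)|\ge\ell/4$ for all $s\le m$, and also $x(z)\le2\mu$. Since $\int\psi^2\,\D x=1$,
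\begin{align*}
\int_{-\infty}^m\frac{f(s)^2}{S(s-z)^2}\,\D s=\int_{x((-\infty,m])}\frac{x(z)\,\psi(y)^2}{(y-x(z))^2}\,\D y\le\frac{32\mu}{\ell^2}=16\eta^3\to0.
\end{align*}
In the second integral, $|h(z+u)|\le C\min(|u|,1)$ with $C$ independent of $N$. This follows from Step~2 and from the uniform bound on $h'$ over $[z-1,z+1]$ given by Step~1. As $|S(u)|\ge|u|$, the integrand is at most $C^2\min(1,u^{-2})$. Dominated convergence and Lemma~\ref{l:zero} give
\begin{align*}
\int_{m-z}^\infty\frac{h(z+u)^2}{S(u)^2}\,\D u\to\theta^2\int_\R\frac{\Ai(\zeta+u)^2}{u^2}\,\D u=\theta^2.
\end{align*}
Now \eqref{split} shows that $\rho\theta\to1$.
\end{proof}

\section{Limit laws for the extreme eigenvalues and their ratio}\label{sec:extreme}

\subsection{Convergence of the kernel at both edges}

\begin{proposition}\label{p:kernel}
As $N\to\infty$, $\hK\to\KA$ uniformly on bounded subsets of $\R^2$.
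\end{proposition}

\begin{proof}
With $u=t+\tau(s-t)$,
\begin{align*}
\frac{f(s)f'(t)-f'(s)f(t)}{s-t}=\int_0^1\bigl(f'(u)f'(t)-f''(u)f(t)\bigr)\,\D\tau,
\end{align*}
and the same formula holds for $\Ai$. By Theorem~\ref{t:airy}, this quotient tends to $\KA(s,t)$ uniformly on bounded sets, including on the diagonal. The claim follows from \eqref{f-kernel}, \eqref{coefficients} and $\eta\to0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:small}--\ref{t:general}}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Fix $t\in\R$ and $T>\max(t,0)$. The probability that $\xi_\pm\ge T$ is at most the expected number of points in $[T,\infty)$. So \eqref{gap} and Lemma~\ref{l:tail} give
\begin{align}\label{sandwich}
0\le\det\bigl(I-\hK|_{L^2((t,T))}\bigr)-\mathbb P(\xi_\pm\le t)\le\mathbb P(\xi_\pm\ge T)\le-f(T)f'(T).
\end{align}
We let $N\to\infty$ and then $T\to\infty$. By Theorem~\ref{t:airy}, the right side tends first to $-\Ai(T)\Ai'(T)$ and then to $0$.

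The kernels $\hK$ and $\KA$ are positive semidefinite, the latter by \eqref{airy-int}. Hadamard's inequality therefore bounds each $k\times k$ determinant in their Fredholm series by the product of its diagonal entries. The diagonal $\hK(s,s)$ is bounded on $(t,T)$ uniformly in $N$, and $\KA(s,s)$ is integrable on $(t,\infty)$. By Proposition~\ref{p:kernel} and dominated convergence, the determinant in \eqref{sandwich} tends first to $\det(I-\KA|_{L^2((t,T))})$ and then to $F_2(t)$. Hence $\mathbb P(\xi_\pm\le t)\to F_2(t)$, which proves (a) and (b).

For (c), note that
\begin{align*}
\epsilon_-^{-1}\log(\kappa\mu_-/\mu_+)=\xi_-+(\epsilon_+/\epsilon_-)\,\xi_+.
\end{align*}
By \eqref{small}, $(\epsilon_+/\epsilon_-)^3\le\alpha^2/(16N^2)\to0$. So the last term tends to $0$ in probability by (a), and (c) follows from (b).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:small}, \ref{t:large} and \ref{t:cond}]
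Suppose that $Z=b\,\E^{\delta\xi}$, where $\xi\Rightarrow F_2$, and $b>0$ and $\delta\ne0$ are deterministic sequences with $\delta\to0$. If $\tilde b/b=1+o(|\delta|)$ and $\tilde\delta/\delta\to1$, then by Slutsky's theorem
\begin{align}\label{linearize}
\frac{Z-\tilde b}{\tilde b\,\tilde\delta}=\frac{\E^{\delta(\xi+o(1))}-1}{\tilde\delta}\Rightarrow F_2.
\end{align}
Under \eqref{scaling}, both $\alpha^2/(4cN)$ and $\nu/(4N)$ equal $1+\bigo(N^{-1/2})$. Since $\mu_-=\alpha^2/\mu_+=\bigo(1)$, both $\mu_+$ and $\ell$ equal $\nu+\bigo(1)$. With \eqref{constants} and \eqref{small}, this yields
\begin{align*}
\mu_+&=\nu\bigl(1+\bigo(N^{-1})\bigr),&\epsilon_+&\sim(2/\nu)^{2/3}\sim(2N)^{-2/3},\\
\mu_-&=c\bigl(1+\bigo(N^{-1/2})\bigr),&\epsilon_-&\sim(2/\alpha)^{2/3}\sim(cN)^{-1/3}.
\end{align*}
In particular $N^{-1}=o(\epsilon_+)$ and $N^{-1/2}=o(\epsilon_-)$. By Theorem~\ref{t:general}, \eqref{linearize} therefore applies to each row of the following table:
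\begin{align*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc}
Z&b&\delta&\tilde b&\tilde\delta\\\hline
\lambda_{\min}&\mu_-&-\epsilon_-&c&-(2/\alpha)^{2/3}\\
\lambda_{\max}&\mu_+&\epsilon_+&\nu&(2/\nu)^{2/3}\\
\kappa&\mu_+/\mu_-&\epsilon_-&\nu/c&(2/\alpha)^{2/3}\\
\kappa&\mu_+/\mu_-&\epsilon_-&4N/c&(cN)^{-1/3}
\end{array}
\end{align*}
Since $F_2$ is continuous, the distribution functions converge at every $t$. The first row is Theorem~\ref{t:small}, the second is Theorem~\ref{t:large}, and the last two are Theorem~\ref{t:cond}.
\end{proof}

\end{document}
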